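\documentclass[titlepage,11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand\bbox{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\eg}{\operatorname{eg}}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\step}[2]{\par\medskip\noindent(#1) {\em #2}\par\medskip\noindent\ignorespaces}

\title{Sums of Kuratowski graphs, without the structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Robertson and Seymour proved that every graph of sufficiently large genus has a minor that is either $K_{3,k}$, or made from $k$ copies of $K_5$ or $K_{3,3}$ sharing at most two vertices. Their proof rests on the graph minor structure theorem. We give a short proof that uses a separator theorem instead, and yields a bound polynomial in $k$.
\end{abstract}

\section{Introduction}

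All our graphs are finite, and they are simple except for some auxiliary graphs in section \ref{sec:cutting}. Surfaces are compact, need not be connected, and have no boundary unless we say otherwise. Each component of a surface is a sphere with handles or a sphere with crosscaps. The total number of these is the {\em genus} of the surface, and if handles are counted twice we get its {\em Euler genus}. The genus of a graph $G$, and its Euler genus $\eg(G)$, are the corresponding minima over the surfaces in which $G$ can be drawn; they agree to within a factor of two.

Let $k\ge 1$ and $0\le i\le 2$. Take $k$ graphs, each a copy of $K_5$ or $K_{3,3}$, that have $i$ vertices in common and are otherwise disjoint. Their union, with any edge between the common vertices removed, is a {\em $(k,i)$-Kuratowski graph}. The {\em $(k,3)$-Kuratowski graph} is $K_{3,k}$. Let us call $G$ {\em $k$-free} if it has none of these graphs as a minor. Robertson and Seymour~\cite{sums} proved:

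\begin{thm}\label{RS}
For each $k\ge 1$, the $k$-free graphs have bounded genus.
\end{thm}

The genus of a $(k,i)$-Kuratowski graph is known to tend to infinity with $k$ (see~\cite{FK} for the values), so this characterizes the classes of bounded genus.

The proof in~\cite{sums} starts from the theorem of a companion paper~\cite{disjoint}, derived there from the graph minor structure theorem, that the genus becomes bounded when a bounded number of vertices are deleted. Those vertices then have to be put back. That takes a theorem of B\"ohme and Mohar~\cite{BM} on covering vertices by regions, a long analysis of separations of order at most two, and the theory of tangles and distance in surfaces. We know of no other proof. (There is an analogue for infinite graphs, due to Georgakopoulos~\cite{agelos}, who remarks that he sees no way to deduce either theorem from the other.)

We will use none of that. Apart from Kuratowski's theorem and textbook topology, we need only that graphs with an excluded minor have few edges and small separators. We also get a better conclusion:

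\begin{thm}\label{main}
There is a polynomial $f$ such that $\eg(G)\le f(k)$ for every $k\ge 1$ and every $k$-free graph $G$.
\end{thm}

The proof has two independent halves. If $X\subseteq V(H)$, an {\em $X$-bridge} of $H$ consists of a component of $H\setminus X$, the edges between that component and $X$, and the ends in $X$ of these edges, which are its {\em attachments}. We call $X$ a {\em $w$-skeleton} if $X\ne\emptyset$ and every $X$-bridge has at most $w$ attachments and Euler genus at most $w$. The first half says that, if we give up a constant factor in the genus, we can have a skeleton of size proportional to the genus. It has nothing to do with Kuratowski graphs.

\begin{thm}\label{skeleton}
Every connected graph of Euler genus $g\ge 3$ has a connected minor $H$ such that $\eg(H)\ge g/31$, and $H$ has a $4000$-skeleton of size at most $3000g$.
\end{thm}

The second half says that in a $k$-free graph, the genus is sublinear in the size of any skeleton.

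\begin{thm}\label{sublinear}
For all $k,w\ge 1$ there exists $K$, bounded by a polynomial in $k$ and $w$, such that if $H$ is connected and $k$-free and $X$ is a $w$-skeleton of $H$, then $\eg(H)\le K|X|^{8/9}$.
\end{thm}

To deduce \ref{main}, let $G$ be $k$-free. If a component of $G$ has Euler genus $g\ge 3$, then $g/31\le K(3000g)^{8/9}$, and so $g\le 3000^8(31K)^9$. Since $G$ has fewer than $k$ nonplanar components, \ref{main} follows.

Robertson and Seymour also proved a refinement of \ref{RS}. To {\em split} a vertex is to replace it by two nonadjacent vertices, handing each of its edges to one of the two.

\begin{thm}\label{splits}
For all $k,\ell\ge 1$ there exists $n$ with the following property. Every $k$-free graph with no $(\ell,0)$-Kuratowski minor can be turned, by at most $n$ splits, into a graph of genus less than $\ell$.
\end{thm}

We deduce this from \ref{main} in the last section, using one standard theorem about representativity. (We do not reprove the supplementary results of~\cite{sums} about excluding subgraphs rather than minors, and about splitting only prescribed vertices.)

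Several of the ingredients are borrowed. That nested cycles protect a planar part of a graph is familiar from work on the excluded minors for a surface~\cite{thomassen97,HK}. The closest precedent we know for \ref{shrink} is the removal and restoration of planar patches by Chekuri and Sidiropoulos~\cite{CS}; what matters here is that only a constant factor is lost, however many patches there are. The extremal choice in \ref{island} is Tutte's~\cite{tutte}. Section \ref{sec:cutting} uses Thomassen's three-path argument~\cite{thomassen90}, and cuts discs along breadth-first paths in the manner of Lipton and Tarjan~\cite{LT1}, whose repeated use of separators~\cite{LT2} appears in section \ref{sec:bridges}. The count in \ref{bridges} is a standard one (see for instance~\cite{kim}), and \ref{sunflower} follows the proof of the sunflower lemma~\cite{ER}.

\section{Reduced graphs}

We refer to~\cite{MT} for the basic facts about drawings. In particular, Euler genus does not increase on taking minors, is subadditive over components, and goes up by at most two when we add an edge or identify two vertices. A connected graph $G$ has a 2-cell drawing (one in which every region is an open disc) in a connected surface of Euler genus $\eg(G)$. Homology is always modulo two, and so the first homology group of a surface has dimension equal to the Euler genus.

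Let $J$ be a connected subgraph of $G$, and let $R\subseteq V(J)$ with $|R|\le 2$. We say that $J$ is a {\em flap on $R$} if $J$ contains every edge of $G$ with an end in $V(J)\setminus R$, and the union of $J$ and the complete graph on $R$ is planar. Replacing $J$ by the complete graph on $R$ gives a minor of $G$ with the same Euler genus, because $J$ can be drawn back in, close to an edge or a vertex (or in a small disc if $R=\emptyset$). Let us say $G$ is {\em reduced} if no flap has more than one edge. By repeating this replacement, we see that every connected nonplanar graph has a connected reduced minor with the same Euler genus.

\section{Islands}

An {\em island} of $G$ is a planar induced subgraph $W$, with a specified induced cycle $C$ called its {\em rim}, such that $W\setminus V(C)$ is a component of $G\setminus V(C)$. This component is the {\em core}. An {\em archipelago} is a set of islands, pairwise disjoint and with no edges between them, such that the vertices in none of them induce a non-null connected subgraph, the {\em sea}. We {\em shrink} an archipelago by contracting each core to a single vertex, called a {\em hub}, and discarding loops and repeated edges. The edges at the hubs are {\em spokes}.

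\begin{thm}\label{shrink}
If $H$ is obtained from a reduced graph $G$ by shrinking an archipelago, then $\eg(G)\le 31\eg(H)$.
\end{thm}
\Proof
Draw $H$ in a surface of Euler genus $h=\eg(H)$. The spokes at a hub have two cyclic orders, one from the drawing and one from the rim. If these agree up to reversal at every hub, then $G$ can be drawn in the same surface. For in a planar drawing of an island the core lies on one side of the rim; so we can draw the core in a small disc in place of the hub, and run the edges that leave it alongside the spokes. We will make the orders agree by adding at most $30h$ crosscaps.

Only hubs with at least four spokes need attention. At such a hub, a {\em sector} is a cycle formed by two spokes and a path of the rim, its {\em base}, that meets no other spoke. A sector is {\em broken} if its two spokes are not consecutive in the drawing. A vertex of a rim is {\em wet} if it has a neighbour in the sea.

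\step{1}{For every sector, some vertex of the same rim is wet and not in the base.}
Otherwise, deleting the edges and internal vertices of the base from the island leaves a flap on the ends of the base, which is impossible since $G$ is reduced. This proves (1).

\step{2}{We may choose the drawing so that the base of every broken sector contains a wet vertex.}
Let $S$ be a maximal path of a rim with no wet vertex. The only edges incident with $S$ are spokes and edges of the rim. Keep the first spoke that meets $S$, if there is one, and redraw the others to run beside that spoke and then beside $S$. These spokes are now consecutive at the hub, in their order along $S$. Doing this for each $S$ in turn proves (2).

\step{3}{At most $15h$ sectors are broken.}
Say that two broken sectors at the same hub {\em clash} if a spoke of one is next to a spoke of the other in the drawing, or if fewer than three broken sectors lie between them in one of the two directions round the rim. Each clashes with at most $8+6$ others. So if (3) is false, there are more than $h$ broken sectors of which no two clash. These cycles are edge-disjoint and their homology classes are dependent; so some nonempty set $\mathcal{Z}$ of them has null-homologous union $L$. Hence the regions of $L$ can be coloured black and white, with different colours on the two sides of each edge of $L$. The sea is connected and disjoint from $L$, so we may assume that it is white.

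Let $Z\in \mathcal{Z}$, with hub $z$ and rim $C$. Every component of $C\setminus V(L)$ contains a wet vertex. If $Z$ is the only member of $\mathcal{Z}$ at $z$, this is (1). Otherwise there are at least three broken sectors between successive members, so the component includes the base of the second of them, and we use (2). It follows that every spoke at $z$ that is not in $L$ lies in a white region. Now take a spoke $e$ of $Z$, and let $e'$ be the next spoke in the drawing, on the black side of $e$. Then $e'$ belongs to $L$. But $e'$ is not in $Z$, because $Z$ is broken; and it is in no other member of $\mathcal{Z}$, because none of them clashes with $Z$. This contradiction proves (3).

\bigskip
At a hub with $t>0$ broken sectors, the spokes fall into $t$ runs, and each run appears consecutively in the drawing, forwards or backwards. We can reverse any interval of spokes in the drawing by passing them through a new crosscap near the hub. Keep one run fixed, and deal with the others in turn, using one reversal to bring a run to its proper place and another to turn it round if necessary (this is sorting by reversals, as in~\cite{KS}). By (3), we use at most $30h$ crosscaps altogether. This proves \ref{shrink}.~\bbox

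To find an island, two nested cycles are enough. Within a disc $\Delta$, a cycle {\em encloses} a subgraph $S$ if it bounds a disc in $\Delta$ with $S$ in its interior.

\begin{thm}\label{island}
Let $G$ be a connected reduced graph drawn in a surface, let $\Delta$ be a closed disc bounded by a cycle $C_0$ of $G$, and let $S$ be a non-null connected subgraph of $G$. Suppose that some cycle in the interior of $\Delta$ encloses $S$. Then there is such a cycle $C$ for which the part of $G$ on and inside $C$ is an island with rim $C$, and the other vertices in $\Delta$ induce a connected subgraph.
\end{thm}
\Proof
For a cycle $C$ in the interior of $\Delta$ that encloses $S$, let $A,B$ be the components of $G\setminus V(C)$ that include $S,C_0$ respectively. Choose $C$ with $|V(A\cup B)|$ maximum, and let $U$ be the set of vertices of $C$ with a neighbour in $A\cup B$. The graph $G\setminus V(B)$ is connected and drawn in $\Delta$, and it is not a flap; so $|U|\ge 2$. Thus $U$ divides $C$ into paths, which we call {\em segments}. Note that $B\cap \Delta$ is connected, since it includes $C_0$.

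A {\em stray} is either a chord of $C$ (whose attachments are its ends), or a $V(C)$-bridge that includes neither $A$ nor $B$. It suffices to show that there are no strays. We claim first that the attachments of a stray $D$ all lie in one segment. We may assume that there are at least two of them; let $T$ be a tree in $D$ whose leaves are precisely the attachments. Regard $\Delta$ as part of a sphere. Then $T$ divides one side of $C$ into discs, each meeting $C$ in a path between consecutive attachments. One of these discs includes $A$ or $B\cap\Delta$, whichever is on that side. Its boundary $C'$ is a cycle in the interior of $\Delta$ that encloses $S$ and is disjoint from $A\cup B$. By the choice of $C$, we have $U\subseteq V(C')$. So the path formed by the edges of $C$ not in $C'$ has no internal vertex in $U$, and it contains all the attachments of $D$. This proves the claim.

Consequently each segment, together with the strays whose attachments it contains, is a flap on the ends of the segment; the planarity condition holds because the rest of $C$ joins these ends within $\Delta$. Since $G$ is reduced, there are no strays. This proves \ref{island}.~\bbox

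\section{Cutting up the surface}\label{sec:cutting}

In this section we prove \ref{skeleton}. The plan is to cut the surface into simple pieces with $O(g)$ cuts. Whenever a cut is long, we put nearly all of it inside a new island, so that it becomes short when the island is shrunk.

Let $H$ have a 2-cell drawing in a surface $\Sigma$. Put a new vertex in each region and join it to every corner of that region. This makes a graph $H^+$, perhaps with parallel edges, in which all regions are triangles. If $\Gamma$ is a subgraph of $H^+$ with no isolated vertices, cutting $\Sigma$ along $\Gamma$ turns each region $F$ of $\Gamma$ into a compact surface $\hat{F}$, with boundary unless $\Gamma$ is null. The {\em perimeter} of $F$ is the number of edges in the boundary of $\hat{F}$, so the perimeters sum to $2|E(\Gamma)|$. When we call $F$ a disc, and so on, we are referring to $\hat{F}$; but ``contractible'' always means contractible in $\Sigma$. A cycle is {\em short} if its length is at most $26$.

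\bigskip
\noindent{\bf Proof of \ref{skeleton}.}\ \
We may assume that the given graph $G$ is reduced. Take a 2-cell drawing of it in a connected surface $\Sigma$ of Euler genus $g$.

\step{1}{There is a subgraph $\Gamma_0$ of $G^+$, consisting of at most $3g$ disjoint short noncontractible cycles, such that each region of $\Gamma_0$ is an annulus or a M\"obius band, or includes no short noncontractible cycle of $G^+$.}
Cut $\Sigma$ along a maximal set of disjoint short noncontractible cycles of $G^+$. No piece is a disc, since the cycles are noncontractible and $\Sigma$ is not the projective plane. So the Euler characteristics of the pieces are nonpositive, and they sum to $2-g$. A piece of characteristic $\chi<0$ has at most $2-\chi\le 3|\chi|$ boundary circles. Let $\Gamma_0$ consist of the cycles that border such pieces; there are at most $3g$ of them. Each such piece is a region of $\Gamma_0$, and includes no short noncontractible cycle, by maximality. Every other region of $\Gamma_0$ has a boundary and has characteristic zero, and so is an annulus or a M\"obius band. This proves (1).

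\bigskip
We call these annuli and M\"obius bands {\em tubes}. They have perimeter at most $104$, and we will not touch them again. Now we build, step by step,
\begin{itemize}
\item an archipelago of $G$, in which each island is the part of $G$ drawn in a closed disc bounded by its rim;
\item the graph $H$ obtained by shrinking it, with each hub and its spokes drawn in the corresponding disc; and
\item a subgraph $\Gamma$ of $H^+$ that includes $\Gamma_0$ and all the hubs, and in which every component includes a noncontractible cycle.
\end{itemize}
We start with no islands and with $\Gamma=\Gamma_0$. Distances are measured in $H^+$. Every vertex of $H^+$ in the disc of an island is joined to the hub by a path of length at most two in that disc, and outside these discs $H^+$ is the same as $G^+$.

A {\em cut} of a region $F$ of $\Gamma$ is either a noncontractible cycle of $H^+$ in $F$, or a path of $H^+$ of positive length that has its ends (which we allow to be equal) in $\Gamma$ and otherwise lies in $F$. For a path $Q$, let $N(Q)$ be the subgraph of $H^+$ induced on the vertices at distance at most six from $Q$. A cut $P$ is {\em good} if either it has at most $36$ edges, or it has a subpath $Q$ such that
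\begin{itemize}
\item at most $36$ edges of $P$ are not in $Q$;
\item every vertex of $Q$ is at distance at least nine from $\Gamma$; and
\item every cycle of $N(Q)$ is contractible.
\end{itemize}
The second condition implies that $N(Q)$ lies in $F$ and misses the discs of the islands, and so is a subgraph of $G^+$.

\step{2}{Let $P$ be a good cut of $F$, with more than $36$ edges. Then we can add to the archipelago one island, with its disc in $F$, and reroute $P$ inside this disc to obtain a walk $P'$ of length at most $180$ in the new graph $H^+$, passing through the new hub.}
Let $Q$ be as above. First, $N(Q)$ lies in a disc $\Omega\subseteq \Sigma$. Indeed, each boundary circle of a thin neighbourhood of $N(Q)$ is contractible, and so bounds a disc. If none of these discs included $N(Q)$, then they and the neighbourhood would cover $\Sigma$, which would be simply connected. Since $\Sigma$ is not a sphere, $\Omega$ also includes every region of $H^+$ whose boundary is in $N(Q)$.

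Let $Q_0=Q$, and for $i=1,2,3$ let $Q_i$ be the union of the boundaries of the regions of $H$ whose closures meet $Q_{i-1}$. Then $Q_1\subseteq Q_2\subseteq Q_3$ are connected subgraphs of $G$, and all these regions lie in $\Omega$. So for $i=2,3$, no vertex of $Q_{i-1}$ is on the outer boundary of the drawing of $Q_i$ in $\Omega$, and hence some cycle $C_i$ of $Q_i$ encloses $Q_{i-1}$. Let $\Delta\subseteq\Omega$ be the closed disc bounded by $C_3$. The union of $\Gamma$ and the discs of the old islands is disjoint from $C_3$, and each of its components includes a noncontractible cycle; so it is disjoint from $\Delta$.

Apply \ref{island} to $G$, $\Delta$ and $Q_1$. The new island lies in the interior of $\Delta$, and the other vertices of $G$ in $\Delta$ induce a connected subgraph; so we still have an archipelago. The disc $D$ of the new island has $Q_1$, and hence $Q$, in its interior. Thus at most $36$ edges of $P$ are not in $D$, and there are at most $36$ maximal subpaths of $P$ in $D$. Replace each of them by a walk in $D$ of length at most four through the hub. This proves (2).

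\bigskip
A {\em step} consists of choosing a good cut $P$ of a region that is not a tube, and adding to $\Gamma$ either $P$ itself, if it has at most $36$ edges, or else the walk $P'$ given by (2). In the first case we put $P'=P$. Each step preserves the three properties above, and adds at most $180$ edges to $\Gamma$.

\step{3}{In at most $5g$ steps we can arrange that every region of $\Gamma$ is a disc or a tube.}
Suppose that a region $F$ is neither. Let $J$ be the graph formed by the vertices and edges of $H^+$ in $F$, with all ends in $\Gamma$ identified to one vertex $o$. (If $\Gamma$ is null, there is no $o$.) A cycle of $J$ is {\em essential} if it is not a sum of boundaries of triangles in $F$, ignoring the edges of $\Gamma$. Since $\hat{F}$ is not a disc or a sphere, its first homology group relative to its boundary is nonzero, and so there is an essential cycle. Let $P$ be a shortest one. Any two vertices of $P$ have the same distance in $P$ as in $J$; for otherwise $P$ would be the sum of two shorter closed walks, and one of them would include an essential cycle.

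Regard $P$ as a subgraph of $H^+$. Either it joins two components of $\Gamma$, or together with a path of $\Gamma$ (perhaps null) it forms a cycle $Z$. In the second case $Z$ is not homologous in $\Sigma$ to any sum of cycles of $\Gamma$, since restricting such a homology to $F$ would show that $P$ is not essential. In particular, $P$ is a cut of $F$.

We claim that $P$ is good, and we may assume that it has more than $36$ edges. Working in $J$, let $x$ be a vertex of $P$ closest to $o$ (or any vertex of $P$, if there is no $o$), and let $Q$ be the subpath formed by the vertices at distance at least $18$ from $x$. For each vertex $y$ of $Q$, the distance from $y$ to $x$ is at most twice the distance from $y$ to $o$, and so the latter is at least nine. For each vertex $v$ of $N(Q)$ choose a shortest path $S_v$ from $v$ to $Q$. If $uv$ is an edge of $N(Q)$, the ends of $S_u,S_v$ in $Q$ have distance at most $13$ in $J$, and hence in $P$, and hence in $Q$. So $uv$, $S_u$, $S_v$ and a subpath of $Q$ form a closed walk of length at most $26$ in $N(Q)$, which is contractible by (1). Therefore every cycle of $N(Q)$ is homotopic to a closed walk in the path $Q$, and so is contractible. This proves the claim.

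Make a step with $P$. Let $\kappa$ be the number of components of $\Gamma$, and let $\rho\le g$ be the dimension of the space spanned by the homology classes of its cycles. Since $P'$ differs from $P$ only inside a disc, the step either decreases $\kappa$ and does not decrease $\rho$, or increases $\rho$ and adds at most one to $\kappa$. So $\kappa-2\rho$ decreases. It was initially at most $3g$, and is always at least $-2g$. This proves (3).

\step{4}{In at most $9g$ further steps we can arrange, in addition, that every region of $\Gamma$ has perimeter at most $1800$.}
Let $F$ have perimeter $p>1800$; so $\hat{F}$ is a triangulated disc. Partition its boundary vertices into three intervals, each with at least $\lfloor p/3\rfloor$ vertices. Take a breadth-first spanning forest of $\hat{F}$ whose roots are the boundary vertices, and colour each vertex by the interval that contains its root. By Sperner's lemma, some triangle has all three colours. The three corresponding roots divide the boundary into three paths; let $a,b$ be the ends of the longest. Both paths of the boundary between $a$ and $b$ have length at least $p/3$, since the other one has a whole interval in its interior.

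Let $P$ be the path between $a,b$ formed by two paths of the forest and an edge of the triangle. Either $P$ has at most $17$ edges, or its vertices at distance at least nine from $\Gamma$ form a subpath $Q$ containing all but $18$ of its edges. In the second case $N(Q)$ lies in the disc $F$. So $P$ is a good cut. The step with $P$ divides $F$ into discs of total perimeter at most $p+360$, two of which have perimeter at least $p/3>600$. Hence the sum of $\max(q-600,0)$, over the perimeters $q$ of all regions, drops by at least $240$. After (3) this sum was at most
$$2|E(\Gamma)|\le 2(26\cdot 3g+180\cdot 5g)<2000g.$$
This proves (4).

\bigskip
Now let $X=V(\Gamma)\cap V(H)$. Then $X\ne\emptyset$, and since every component of $\Gamma$ has a cycle,
$$|X|\le |E(\Gamma)|\le 26\cdot 3g+180\cdot 14g\le 3000g.$$
Each $X$-bridge of $H$ lies, except for its attachments, in one region $F$ of $\Gamma$. So it is obtained from a graph drawn in $\hat{F}$, which is a disc, an annulus or a M\"obius band, by making identifications among at most $1800$ boundary vertices. It therefore has at most $1800$ attachments and Euler genus at most $3601$. Finally, $\eg(H)\ge g/31$ by \ref{shrink}. This proves \ref{skeleton}.~\bbox

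\section{Counting bridges}\label{sec:bridges}

Now we turn to \ref{sublinear}. A $k$-free graph has no $K_{k+3}$ minor, and so we can apply the next two theorems, with $t=k+3$. The first is due to Kostochka~\cite{kostochka} and Thomason~\cite{thomason}, and the second to Alon, Seymour and Thomas~\cite{AST}.

\begin{thm}\label{density}
For each $t\ge 2$ there is an integer $d=O(t\sqrt{\log t})$ such that every $n$-vertex graph with no $K_t$ minor has at most $dn$ edges.
\end{thm}

\begin{thm}\label{separator}
Every $n$-vertex graph with no $K_t$ minor has a set of at most $t^{3/2}n^{1/2}$ vertices whose deletion leaves no component with more than $2n/3$ vertices.
\end{thm}

Throughout this section $t=k+3$, and $d$ is as in \ref{density}, and $c=100kd^3$. We will recognize Kuratowski minors as follows.

\begin{thm}\label{petals}
If $H$ is $k$-free and $R\subseteq V(H)$ with $|R|\le 2$, then $H$ does not have $4k$ nonplanar subgraphs that are pairwise vertex-disjoint outside $R$.
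\end{thm}
\Proof
Otherwise, choose a subdivision of $K_5$ or $K_{3,3}$ in each. Some $k$ of these meet $R$ in the same set $R'$. Each of them can be contracted to $K_5$ or $K_{3,3}$ keeping the vertices of $R'$ distinct, and this gives a $(k,|R'|)$-Kuratowski minor. This proves \ref{petals}.~\bbox

Let $a(B)$ denote the number of attachments of a bridge $B$. We say $B$ is {\em major} if it is not a flap on its set of attachments. In particular, $B$ is major if it is nonplanar or if $a(B)\ge 3$.

\begin{thm}\label{bridges}
Let $H$ be $k$-free, let $Y\subseteq V(H)$ be nonempty, and let $\mathcal{B}$ be the set of major $Y$-bridges. Then
$$|\mathcal{B}|\le c|Y|,\qquad \sum_{B\in\mathcal{B}}a(B)\le c|Y|,\qquad \eg(H)\le c|Y|+\sum_{B\in\mathcal{B}}\eg(B).$$
\end{thm}
\Proof
Start with the edgeless graph on $Y$, and examine the members of $\mathcal{B}$ in turn. If the current one has two attachments that are not yet adjacent, join one such pair, and call the bridge {\em used}. The resulting graph $L$ is a minor of $H$, so at most $d|Y|$ bridges are used. Every non-null subgraph of $L$ has a vertex of degree at most $2d$, so $L$ has at most $5d^2|Y|$ cliques of size at most three, counting the empty one.

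The attachments of an unused bridge form a clique of $L$. Assign the bridge to a set of three of its attachments, or to the set of all of them if there are fewer than three. A set of size three receives fewer than $k$ bridges, since $H$ has no $K_{3,k}$ minor. If two bridges are assigned to the same set of size at most two, their union is nonplanar; so such a set receives fewer than $8k$ bridges, by \ref{petals}. Hence $|\mathcal{B}|\le 41kd^2|Y|$. By contracting $B\setminus Y$ to a vertex for each $B\in\mathcal{B}$, and applying \ref{density}, we deduce that $\sum_{B\in\mathcal{B}}a(B)\le 42kd^3|Y|$.

Finally, delete $B\setminus Y$ for each $B\in \mathcal{B}$, and replace every other bridge by the complete graph on its attachments. This leaves a minor of $H$ with vertex set $Y$, which has at most $d|Y|$ edges and so has Euler genus at most $2d|Y|$. Restoring the flaps costs nothing, and restoring $B\in\mathcal{B}$ costs at most $\eg(B)+2a(B)$. This proves \ref{bridges}.~\bbox

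\begin{thm}\label{sunflower}
Let $H$ be $k$-free, let $Y\subseteq V(H)$, and let $r\ge 1$. Then there are at most $k(8kr)^3$ nonplanar $Y$-bridges with at most $r$ attachments.
\end{thm}
\Proof
Let $n_i$ be the largest size of a set of such bridges with at least $i$ attachments common to them all. Then $n_3<k$. For $i\le 2$, take $n_i$ such bridges and a set $R$ of $i$ common attachments, and choose a maximal subset of these bridges that are pairwise disjoint outside $R$. It has fewer than $4k$ members, by \ref{petals}, and each of the remaining bridges shares an attachment outside $R$ with one of them. So $n_i\le 4k+4kr\,n_{i+1}$, and it follows that $n_0\le k(8kr)^3$. This proves \ref{sunflower}.~\bbox

\noindent{\bf Proof of \ref{sublinear}.}\ \
Let $r=2|X|^{2/9}$.

\step{1}{There is a nonempty $Y\subseteq X$ with $|Y|\le 1+12cwt^{3/2}|X|^{8/9}$, such that each component of $H\setminus Y$ contains at most $r$ vertices of $X$.}
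Contract $B\setminus X$ to a vertex $v_B$ for each major $X$-bridge $B$, and replace every other $X$-bridge by the complete graph on its attachments. By \ref{bridges}, this gives a minor $M$ with at most $2c|X|$ vertices. As long as some component has more than $r$ vertices, say $m$, delete from it a set as in \ref{separator}, and charge $t^{3/2}m^{-1/2}$ to each of its $m$ vertices. The total charge to any one vertex is at most
$$t^{3/2}r^{-1/2}\sum_{j\ge 0}(2/3)^{j/2}\le 6t^{3/2}r^{-1/2},$$
so the set $Z$ of deleted vertices has size at most $12ct^{3/2}|X|^{8/9}$. Let $Y$ consist of $Z\cap X$, the attachments of all $B$ with $v_B\in Z$, and one arbitrary vertex of $X$. Two vertices of $X$ in the same component of $H\setminus Y$ are in the same component of $M\setminus Z$. This proves (1).

\bigskip
Let $B$ be a $Y$-bridge of $H$, and let $X'=X\cap V(B)$. Then $1\le |X'|\le r+a(B)$, and every $X'$-bridge of $B$ is an $X$-bridge of $H$. So \ref{bridges}, applied to $B$ and $X'$, gives
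$$\eg(B)\le c(1+w)|X'|\le 4cw\max(r,a(B)).$$
Now apply \ref{bridges} to $H$ and $Y$. We bound the contribution of the bridges with $a(B)\le r$ by \ref{sunflower}, and that of the others by the second inequality of \ref{bridges}, and obtain
$$\eg(H)\le c|Y|+4cwr\cdot k(8kr)^3+4cw\cdot c|Y|.$$
Since $r^4=16|X|^{8/9}$, the result follows from (1). This proves \ref{sublinear}, and hence \ref{main}.~\bbox

\section{Splitting vertices}

It remains to deduce \ref{splits}. The {\em representativity} of a drawing in a connected surface other than the sphere is the least number of points in which a noncontractible closed curve meets the drawing. It is attained by a simple closed curve that meets the drawing only in vertices, and deleting a vertex lowers it by at most one (see~\cite{MT}). We need a theorem of~\cite{GM7}, which is also theorem 5.9.2 of~\cite{MT}:

\begin{thm}\label{rep}
Let $J$ be a graph that can be drawn in a connected surface $\Sigma$ other than the sphere. Then there exists $\theta$ such that every graph drawn in $\Sigma$ with representativity at least $\theta$ has a $J$ minor.
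\end{thm}

The argument is the usual one of cutting along short curves; compare~\cite{FK,sums}.

\bigskip
\noindent{\bf Proof of \ref{splits}.}\ \
Let $G$ be the given graph. By \ref{main}, we can draw it in a surface of Euler genus at most $g$, where $g$ depends only on $k$. In a connected surface of genus $j$ we can draw $j$ disjoint copies of $K_{3,3}$. So by \ref{rep} there exists $\theta$, depending only on $g$, such that for $1\le j\le g$, every graph drawn with representativity at least $\theta$ in a connected surface of genus $j$ has a $(j,0)$-Kuratowski minor.

Suppose that we have made $s$ splits so far, and that in some nonspherical component of the current surface, the drawing has representativity less than $\theta+2s$. Cut along a simple closed curve that shows this, splitting each vertex on it, and cap the holes with discs. Either the Euler genus falls, and we lose at most one nonspherical component; or the Euler genus is unchanged, and we gain one. So twice the Euler genus, minus the number of nonspherical components, decreases. Hence the process stops after at most $2g$ cuts, and at that time $s\le 3^{2g}\theta$.

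From the final drawing, delete the vertices that were made by splitting; there are at most $2s$ of them. What remains is a subgraph of $G$, and it has representativity at least $\theta$ in every nonspherical component of the final surface. So if that surface has genus $j>0$, then $G$ has a $(j,0)$-Kuratowski minor, and therefore $j<\ell$. This proves \ref{splits}.~\bbox

\end{document}
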